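\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\zG}{\zeta_{\G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A sharp density estimate for the Beurling $\zeta$ function\\ of a system with integer norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Beurling system with $\N(x)=\kappa x+O(x^\theta)$ whose norms are integers and satisfy an averaged Ramanujan condition. R\'ev\'esz proved the zero density estimate $N(\al,T)\ll T^{\frac{6-2\theta}{1-\theta}(1-\al)+\ve}$ for such systems. For $\theta\ge1/4$ we replace $6-2\theta$ by $2$ in the whole range $\al\ge(1+\theta)/2$. This is the analogue of the density hypothesis. For $\theta\ge1/2$ the norms need not be integers. For $\theta<1/4$ we obtain the same bound outside an explicit interval of $\al$, and improve the known bounds inside it.

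We also show that the new exponent is optimal for every $\al$ when $\theta>18/31$, and under the Riemann hypothesis when $\theta>1/2$. The extremal systems consist of rational primes, each taken at most twice.
\end{abstract}

{\bf MSC 2020 Subject Classification.} Primary 11M41; Secondary 11M26, 11N80.

{\bf Keywords and phrases.} {\it Beurling zeta function, arithmetical semigroups, density hypothesis, large values of Dirichlet polynomials.}

\section{Introduction}

\subsection{Generalized integers and primes.}
An arithmetical semigroup $\G$ is a commutative semigroup with unit, freely generated by countably many primes. It carries a multiplicative norm $|\cdot|$, larger than $1$ on the primes, for which $\N(x):=\#\{g\in\G:|g|\le x\}$ is always finite. The M\"obius function $\mu$ and the divisor function $d$ of $\G$ are defined as for the natural numbers; see \cite{Knopf}.

\begin{definition}
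$\G$ satisfies \emph{Axiom A}, with $\kappa>0$ and $0<\theta<1$, if
$$\R(x):=\N(x)-\kappa x\ll x^\theta\qquad(x\ge1).$$
\end{definition}

The function $\zG(s):=\sum_g|g|^{-s}$ is then analytic for $\Re s>\theta$, except for a simple pole at $1$. Let $N(\al,T)$ count its zeros $\rho=\beta+i\gamma$ with $\beta\ge\al$ and $|\gamma|\le T$, with multiplicity. We reserve $\zeta$ for Riemann's function.

\begin{definition}
Put $G(n):=\#\{g\in\G:n\le|g|<n+1\}$. We say that $\G$ satisfies
\begin{itemize}
\item \emph{Condition B} if all norms are integers;
\item the \emph{Ramanujan condition} if $G(n)\ll_\ve n^\ve$;
\item \emph{Condition G} if $\sum_{n\le X}G(n)^{1+p}\ll_\ve X^{1+\ve}$ for some fixed $p>1$;
\item \emph{Condition S} if $\sum_{n\le X}G(n)^{2}\ll_\ve X^{1+\ve}$.
\end{itemize}
The bounds are required for every $\ve>0$.
\end{definition}

The Ramanujan condition implies Condition G, which implies Condition S.

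\subsection{Known density estimates.}\label{sec:known}
We are concerned with bounds of the form
\begin{equation}\label{shape}
N(\al,T)\ll_{\ve,\G} T^{c(1-\al)+\ve}\qquad\Big(\frac{1+\theta}2\le\al\le1,\ T\ge2\Big).
\end{equation}
The first one is due to R\'ev\'esz \cite{RevD}, who obtained $c=\frac{6-2\theta}{1-\theta}$ from Axiom A and Conditions B and G. R\'ev\'esz \cite{RevC} and Broucke and Debruyne \cite{BD} then found estimates that need only Axiom A. The best published value in that generality is Broucke's $c=\frac4{3-2\al-\theta}$ \cite{Br}.

Three further results use additional conditions. Under an averaged Ramanujan condition, but without Condition B, the value $c=\frac{4\al-2\theta}{2\al^2-3\al+2-\theta}$ is obtained in \cite{BD} for $\al>\frac{2+\theta}3$. Under Condition B and the Ramanujan condition, Pintz and R\'ev\'esz \cite{PR} proved an estimate with $c=\frac2{\al-\theta}$ for $\al$ near $1$, and with $c\ge\frac2{\al-\theta}$ elsewhere. If in addition Axiom A holds for every $\theta>0$, Pintz \cite{Pi} deduced $c=2$ for $\al>3/4$ from the Lindel\"of hypothesis for $\zeta$. He also reports there an unconditional result of this kind for $\al>9/10$.

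In the opposite direction, the examples in \cite{BD} show that Axiom A does not allow $c<\frac1{1-\theta}$.

\subsection{Aims and results.}
Mapping the strip $0<\Re s<1$ affinely onto $\theta<\Re s<1$ turns the classical density hypothesis into
\begin{equation}\label{DH}
N(\al,T)\ll_{\ve,\G} T^{\frac{2(1-\al)}{1-\theta}+\ve}.
\end{equation}
Our aim is to prove \eqref{DH}, and its optimality, for as many $\theta$ as we can.

\begin{theorem}\label{th:upper}
Let $\G$ satisfy Axiom A and Condition S. Then \eqref{shape} holds, uniformly in $\al$, with
$$c=\max\Big\{\frac2{1-\theta},\,b(\al)\Big\},$$
where one may take
\begin{enumerate}
\item[(i)] $b(\al)=4/(3-2\al)$;
\item[(ii)] $b(\al)=4/\max\{3-2\al,\ 2\al,\ 10\al-7\}$, if Condition B holds;
\item[(iii)] $b(\al)=5/2$, if Condition B and the Ramanujan condition hold.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Under Axiom A, the bound \eqref{DH} holds for all $\frac{1+\theta}2\le\al\le1$ in each of the following cases:
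\begin{enumerate}
\item[(i)] $\theta\ge1/2$ and Condition S holds;
\item[(ii)] $\theta\ge1/4$ and Conditions B and S hold, in particular if B and G hold;
\item[(iii)] $\theta\ge1/5$, and Condition B and the Ramanujan condition hold.
\end{enumerate}
If $\theta<1/4$, then Conditions B and S give \eqref{DH} for all these $\al$ outside the interval
\begin{equation}\label{gap}
\frac12+\theta<\al<\min\Big\{1-\theta,\ \frac{9-2\theta}{10}\Big\}.
\end{equation}
\end{corollary}

Our second theorem gives a single system which attains the exponent in \eqref{DH} for every $\al$ and at all large heights.

\begin{theorem}\label{th:lower}
Let $18/31<\theta<1$. There is an arithmetical semigroup $\G$ whose primes have rational primes as norms, each occurring at most twice, such that
$$\N(x)=\kappa x+O_\ve(x^{\theta+\ve})$$
for some $\kappa>0$ and every $\ve>0$, and such that for each fixed $\al\in[\frac{1+\theta}2,1)$
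$$N(\al,T)=T^{\frac{2(1-\al)}{1-\theta}+o(1)}\qquad(T\to\infty).$$
Under the Riemann hypothesis the same is true for $1/2<\theta<1$.
\end{theorem}

These systems have integer norms and $G(n)\le d(n)$, so they satisfy all four conditions above. Applying the theorem with a parameter slightly smaller than $\theta$, we see that \emph{for $\theta>18/31$ the best possible constant in the theorem of \cite{RevD} is $c=2/(1-\theta)$, at every $\al<1$}. A proof of the Riemann hypothesis has recently been announced (see the introduction of \cite{Pi}). We do not rely on it.

In \S\ref{sec:lemmata} we collect the auxiliary estimates. Theorem \ref{th:upper} is proved in \S\ref{sec:upper} and Theorem \ref{th:lower} in \S\ref{sec:lower}. In \S\ref{sec:further} we list the cases that we leave undecided.

\section{Lemmata on $\zG$ and on Dirichlet polynomials}\label{sec:lemmata}

We write $X_1\lesssim X_2$ if $X_1\ll_\ve T^\ve X_2$ for every $\ve>0$. Points $s_r=\beta_r+i\gamma_r$ are called \emph{well spaced} if $0\le\beta_r\le1$ and $|\gamma_r-\gamma_{r'}|\ge1$ for $r\ne r'$.

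\subsection{Basic estimates.}

\begin{lemma}\label{l:basic}
Assume Axiom A. For $\Re s>\theta$, $s\neq1$ and $Y\ge1$,
\begin{equation}\label{approx}
\zG(s)=\sum_{|g|\le Y}|g|^{-s}+\frac{\kappa Y^{1-s}}{s-1}-\frac{\R(Y)}{Y^{s}}+s\int_Y^\infty\frac{\R(x)}{x^{s+1}}\,dx.
\end{equation}
For fixed $\al>\theta$ and $T\ge2$ we have $N(\al,T+1)-N(\al,T)\ll\log T$. Moreover $d(g)\ll_\ve|g|^\ve$.
\end{lemma}

The formula follows by partial summation. For the other two assertions see \cite[\S2.2 and \S3.1]{RevD}.

\begin{lemma}\label{l:bessel}
If the $s_r$ are well spaced and $f\in L^2[0,2\pi]$, then
$$\sum_r\Big|\int_0^{2\pi}f(u)e^{-s_ru}\,du\Big|^2\ll\|f\|_2^2.$$
\end{lemma}

\begin{proof}
Write $s_r=in_r+z_r$ with $n_r=\lfloor\gamma_r\rfloor$. The integers $n_r$ are distinct and $|z_r|\le2$. Expand $e^{-z_ru}$ in its power series. By the inequalities of Minkowski and Bessel, the square root of the left side is $\ll\sum_j2^j\|u^jf\|_2/j!\ll\|f\|_2$.
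\end{proof}

\subsection{Large values of Dirichlet polynomials.}
In this subsection $\G$ satisfies Axiom A and Condition S, and
$$P(s)=\sum_{N<|g|\le2N}a(g)|g|^{-s},\qquad |a(g)|\lesssim1,\qquad 1\le N\le T^{O(1)}.$$
The estimates are uniform in $\si\in[1/2,1]$.

\begin{lemma}\label{l:LV}
Suppose that $|P(it_r)|\gtrsim N^\si$ at $R$ points $t_r\in[-T,T]$ with mutual distances at least $1$. Then
\begin{equation}\label{LV}
R\lesssim N^{2-2\si}(1+TN^{-\tau})
\end{equation}
with $\tau=1$. Under Condition B this also holds with $\tau=4\si-2$ and with $\tau=12\si-9$. Under Condition B and the Ramanujan condition,
\begin{equation}\label{GM}
R\lesssim N^{2-2\si}+N^{18/5-4\si}+TN^{12/5-4\si}.
\end{equation}
\end{lemma}

\begin{proof}
The discrete mean value theorem \cite[Theorem 2.2]{BD} gives
$$\sum_r|P(it_r)|^2\ll(T+N)\log(2N)\sum_{N<|g|\le2N}|a(g)|^2\,\#\big\{h:\big||h|-|g|\big|\le1\big\}.$$
The last sum is $\lesssim\sum_{n\le2N+1}G(n)^2\lesssim N$. This proves the case $\tau=1$.

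Under Condition B we have $P(s)=\sum b_nn^{-s}$ with $\sum|b_n|^2\lesssim N$. Suppose that $R_0$ of the points lie in an interval of length $T_0$. For these points the Hal\'asz--Montgomery inequality \cite[Ch.~1]{Mont} gives
\begin{equation}\label{HM}
R_0^2N^{2\si}\lesssim N\sum_{r,r'}\Big|\sum_{N<n\le2N}n^{i(t_r-t_{r'})}\Big|.
\end{equation}
The exponent pairs $(\frac12,\frac12)$ and $(\frac16,\frac23)$, see \cite[Ch.~2]{Iv}, show that
$$\sum_{N<n\le 2N} n^{it}\ll \frac N{|t|}+\min\{|t|^{1/2},\,|t|^{1/6}N^{1/2}\}\qquad(|t|\ge1).$$
Hence
$$R_0^2N^{2\si}\lesssim R_0N^2+R_0^2N\min\{T_0^{1/2},\,T_0^{1/6}N^{1/2}\}.$$
Take $T_0=N^\tau T^{-\ve}$, with either of the two values of $\tau$. The last term is then absorbed by the left side, so $R_0\lesssim N^{2-2\si}$. Following Huxley \cite{Hux}, we cover $[-T,T]$ by $O(1+T/T_0)$ such intervals and obtain \eqref{LV}.

Under the Ramanujan condition $|b_n|\lesssim1$, and \eqref{GM} is the theorem of Guth and Maynard \cite[Theorem 1.1]{GM}.
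\end{proof}

\begin{lemma}\label{l:power}
Let $b$ be one of the functions in Theorem \ref{th:upper}, and assume the corresponding conditions. Fix $\delta>0$ and let
$$T^{b(\si)/2}\le Y\le T^{O(1)},\qquad T^\delta\le N\le Y.$$
If $|P(s_r)|\gtrsim N^{\si-\beta_r}$ at $R$ well spaced points with $|\gamma_r|\le T$, then $R\lesssim Y^{2-2\si}$.
\end{lemma}

\begin{proof}
Let $P_j$ have the coefficients $a(g)\log^j(|g|/N)$. Then
$$N^{\beta_r}P(s_r)=\sum_{j\ge0}\frac{(-\beta_r)^j}{j!}P_j(i\gamma_r),$$
and the terms with $j>\log T$ are negligible. So for some $j$ we have $|P_j(i\gamma_r)|\gtrsim N^\si$ at $\gtrsim R$ of the points.

Let $k$ be the largest integer with $N^k\le Y$. Then $k=O(1)$ and $N^k\ge Y^{1/2}$. The polynomial $P_j^k$ has coefficients $\lesssim d(g)^k\lesssim1$ and consists of $k$ dyadic blocks. One block is $\gtrsim N^{k\si}$ in modulus at $\gtrsim R$ points. It is therefore enough to bound $R$ in Lemma \ref{l:LV} when $Y^{1/2}\le N\ll Y$. The term $N^{2-2\si}$ is then $\ll Y^{2-2\si}$.

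In cases (i) and (ii) we have $b(\si)=4/(\tau+2-2\si)$ for an admissible $\tau\ge1$. Thus $T\le Y^{(\tau+2-2\si)/2}$, and
$$TN^{2-2\si-\tau}\le TY^{(2-2\si-\tau)/2}\le Y^{2-2\si}.$$

Case (iii) follows from (ii) unless $7/10<\si<4/5$. In that range we use $N\ge T^{5/8}$. If $N\le T^{5/6}$, we apply \eqref{GM} and
$$N^{18/5-4\si}\le TN^{12/5-4\si}\le T^{\frac52(1-\si)}\le Y^{2-2\si}.$$
If $N>T^{5/6}$, we apply \eqref{LV} with $\tau=1$ and $TN^{1-2\si}\le T^{\frac{11}6-\frac53\si}\le T^{\frac52(1-\si)}$.
\end{proof}

\section{The density theorem}\label{sec:upper}

\subsection{A discussion of the exponents.}
We have $b(\al)\le4$ in case (i) and $b(\al)\le8/3$ in case (ii). The function $2/(1-\theta)$ takes the values $4$, $8/3$, $5/2$ at $\theta=1/2$, $1/4$, $1/5$. In case (ii) the inequality $b(\al)>2/(1-\theta)$ is equivalent to \eqref{gap}. Hence Corollary \ref{cor} follows from Theorem \ref{th:upper}.

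For $\frac{1+\theta}2<\al<1$ we have
$$\max\Big\{\frac2{1-\theta},\frac4{3-2\al}\Big\}<\frac4{3-2\al-\theta},\qquad
\max\Big\{\frac2{1-\theta},\frac2\al\Big\}<\frac2{\al-\theta}.$$
So, under its hypotheses, case (ii) improves on both \cite{Br} and \cite{PR} for every $\theta>0$ and every such $\al$. The functions $4/(3-2\al)$ and $2/\al$ are those obtained for $\zeta$ by Titchmarsh and Montgomery.

In \cite{RevD} and \cite{BD} the integral in \eqref{approx} is bounded at each zero separately, which requires a large $Y$. We bound it in mean square over the zeros, and this allows $Y=T^{1/(1-\theta)}$. The step is related to the use of the mean square of $\zG$ in \cite{Br}. The rest of the proof is the classical method of taking a very short mollifier and raising the zero detecting polynomial to a power; see \cite[Ch.~11]{Iv} and \cite{GM}.

\subsection{Proof of Theorem \ref{th:upper}.}
The exponent $c(1-\al)$ is continuous in $\al$ and $N(\al,T)$ is monotone. It is therefore enough to treat each fixed $\al$. By Lemma \ref{l:basic} we may assume that $c(1-\al)<1$. By the same lemma, symmetry and dyadic summation, it suffices to bound the size of a well spaced set $\mathcal Z$ of zeros with $\beta\ge\al$ and $T/2<\gamma\le T$.

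Fix $0<\delta<1/4$ and put $X=T^\delta$, $Y=T^{c/2}$. Then
\begin{equation}\label{Ysize}
T\le Y^{1-\theta},\qquad Y^{\theta-\al}\le Y^{1-\al}/T\le T^{-1/2}.
\end{equation}
With $Y_l=e^lY$, the integral in \eqref{approx} is
$$J(s)=\sum_{l\ge0}Y_l^{-s}\int_0^1\R(Y_le^u)e^{-su}\,du.$$
Minkowski's inequality, Lemma \ref{l:bessel} and Axiom A give
$$\Big(\sum_{\rho\in\mathcal Z}|\rho J(\rho)|^2\Big)^{1/2}\ll T\sum_{l\ge0}Y_l^{\theta-\al}\ll TY^{\theta-\al}\le Y^{1-\al}.$$
Hence $|\rho J(\rho)|\le X^{-2}$ for all but $O(X^4Y^{2-2\al})$ of the zeros in $\mathcal Z$.

At each of the remaining zeros, \eqref{approx} and \eqref{Ysize} show that $\sum_{|g|\le Y}|g|^{-\rho}\ll X^{-2}$. Multiply this by $\sum_{|h|\le X}\mu(h)|h|^{-\rho}$, which is $O(X)$. Since $X\le Y$, M\"obius inversion yields
$$1+\sum_{X<|g|\le XY}a(g)|g|^{-\rho}\ll X^{-1},\qquad|a(g)|\le d(g),$$
where $a(g)$ does not depend on $\rho$. For large $T$ it follows that one of the $O(\log T)$ dyadic blocks $P$ of this sum, with $X\le N\le XY$, satisfies
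$$|P(\rho)|\gg1/\log T\gtrsim N^{\al-\beta}.$$
Apply Lemma \ref{l:power} with $\si=\al$ and with $XY$ in place of $Y$. It shows that each block does so at $\lesssim(XY)^{2-2\al}$ zeros. Altogether
$$\#\mathcal Z\lesssim X^4Y^{2-2\al}=T^{c(1-\al)+4\delta},$$
and $\delta$ is arbitrarily small. \qed

\begin{remark}\label{r:LH}
Assume Conditions B and S and the Lindel\"of hypothesis for $\zeta$. The off-diagonal sums in \eqref{HM} are then $\lesssim N/|t_r-t_{r'}|+N^{1/2}$. For fixed $\si>3/4$ and $N\ge T^\delta$ this gives $R\lesssim N^{2-2\si}$, so Lemma \ref{l:power} holds with $b(\si)=2$. Thus \eqref{DH} holds for every $\theta$ when $\al>3/4$. This extends the result of Pintz quoted in \S\ref{sec:known}.
\end{remark}

\section{A system with the maximal number of zeros}\label{sec:lower}

We first construct a function $F(s)=\zeta(s)\exp(\sum_pa_pp^{-s})$ with real $|a_p|\le1$, having the required summatory function and zeros. The zeros are forced by an oscillating term in its coefficients. The $a_p$ are found as a fixed point, so that they also cancel the error caused by the irregular positions of the primes. Finally we round the $a_p$ to integers at random, in the spirit of Diamond, Montgomery and Vorhauer \cite{DMV}.

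From now on $p$ denotes a rational prime.

\subsection{Rational primes in short intervals.}
Put $\mathcal E(x,H):=\sum_{x<p\le x+H}\log p-H$.

\begin{lemma}\label{l:primes}
Let $18/31<\theta_0<1$, or assume the Riemann hypothesis and let $1/2<\theta_0<1$. There is $\eta>0$ such that $U:=x^{1-\theta_0+\eta}\le x^{1/2}$ and, for every fixed $B$ and large $x$,
$$\sum_{k\le U}|\mathcal E(x/k,H/k)|\ll H(\log x)^{-B}\qquad(x^{\theta_0}\le H\le x).$$
\end{lemma}

\begin{proof}
Choose $\eta$ so small that $x=U^\ell$ with $\ell>31/13$, or with $\ell>2$ in the conditional case. In this proof $\rho$ runs over the nontrivial zeros of $\zeta$, and $\lesssim$ refers to $T=U$.

Including the higher prime powers changes the sum by $O((U+H\sqrt{U/x})\log^2x)$. Truncating the explicit formula at height $U$ costs $O((x/U)\log^3x)$ in total. Both errors are acceptable. Remove the absolute values by means of signs $a_k$, and split the range of $k$ dyadically. It then remains to prove, for every $B$, that
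\begin{equation}\label{zerosum}
\sum_{|\gamma|\le U}x^{\beta-1}|P(\rho)|\ll(\log x)^{-B},\qquad P(s)=\sum_{M<k\le2M}a_kk^{-s},
\end{equation}
where $|a_k|\le1$ and $1/2\le M\le U$. Under the Riemann hypothesis, Cauchy's inequality and the mean value theorem show that the left side is $\lesssim Ux^{-1/2}$, which suffices.

Unconditionally, each term is $\ll(x/M)^{\beta-1}\le U^{\beta-1}$. The number of zeros with $\beta\ge\si$ is $\ll U^{C(1-\si)^{3/2}}\log^CU$ for an absolute constant $C$ \cite[Ch.~12]{Mont}. This is at most $U^{(1-\si)/2}\log^CU$ when $\si\ge\si_0$, for a suitable $\si_0<1$. Also $\beta\le1-(\log U)^{-3/4}$ by the Vinogradov--Korobov theorem. So the zeros with $\beta\ge\si_0$ contribute acceptably.

Sort the other zeros into $O(\log^3x)$ well spaced classes. In each class we require that $\si\le\beta<\si+1/\log x$ for some $\si\le\si_0$. We also require either $M^\beta|P(\rho)|\asymp M^{\si'}$ with $1/2<\si'\le1$, or $M^\beta|P(\rho)|\ll M^{\si'}$ with $\si'=1/2$. A class of $R$ zeros contributes
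\begin{equation}\label{class}
\ll RM^{\si'-1}(x/M)^{\si-1}.
\end{equation}
The density theorem of Guth and Maynard \cite{GM} gives $R\lesssim U^{\frac{30}{13}(1-\si)}$. Write $M=U^m$, so that $m\le1$. If $m\le1/13$, then \eqref{class} is already
\begin{equation}\label{saving}
\lesssim U^{(1-\si)(31/13-\ell)}.
\end{equation}
If $m>1/13$, we also have $R\lesssim U^{\frac52(1-\si')}$. This is trivial for $\si'=1/2$. Otherwise it is case (iii) of Lemma \ref{l:power} for the natural numbers, with $Y=U^{5/4}$. The geometric mean of the two bounds, with weights $1-2m/5$ and $2m/5$, is
$$R\lesssim M^{1-\si'}U^{(1-\si)(30-12m)/13}.$$
So \eqref{class} is $\lesssim U^{(1-\si)((30+m)/13-\ell)}$, and \eqref{saving} holds again. Since \eqref{saving} saves a fixed power of $U$, this proves \eqref{zerosum}.
\end{proof}

We also need the following case of a theorem of Ramachandra \cite{Ram}, which is valid for all exponents above $7/12$. For every fixed $B$,
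\begin{equation}\label{mobius}
\sum_{y<n\le y+y^{3/4}}\mu(n)\ll y^{3/4}(\log y)^{-B}.
\end{equation}

\subsection{Transferring a density to the primes.}
Let $\theta$ be as in Theorem \ref{th:lower}. Fix $\theta_0<\theta_1<\theta$ with $\theta_0$ admissible in Lemma \ref{l:primes}, and let $v_0$ be a large constant. Up to the end of the proof of Lemma \ref{l:fixed}, implied constants are independent of $v_0$ and of the function $f$ below.

We work with measures on $[0,\infty)$ under additive convolution, and $\exp$ of a measure is its convolution exponential. A function $f$ is identified with the measure $f(v)\,dv$ and is extended by zero to $v<0$. To a Dirichlet series $\sum b_nn^{-s}$ we attach the measure $\sum b_nn^{-1}\delta_{\log n}$, so that products become convolutions. Let $\nu$, $\nu^{-1}$ and $\lambda$ be attached to $\zeta(s)$, $1/\zeta(s)$ and $\sum_p(\log p)p^{-s}$. By Chebyshev's estimate, $\lambda([v,v+1])\ll1$.

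Let $K$ be the set of real functions $f$ that vanish on $[0,v_0]$ and satisfy
$$|f(v)|\le v^{-8},\qquad|f(v)-f(w)|\le e^{(1-\theta)v}(v-w)\qquad(0\le w<v).$$
This set is convex, and it is compact in the uniform norm by the Arzel\`a--Ascoli theorem. For $f\in K$ put
$$W:=f\lambda-f,\qquad Z:=\exp W,\qquad\kappa_f:=Z([0,\infty))=e^{W([0,\infty))}>0.$$
The total variations of $W$ and $Z$ are $O(1)$.

\begin{lemma}\label{l:key}
Let $f\in K$ and $I=(v,v+\Delta]$, where $v\ge v_0$ and $e^{-(1-\theta_1)v}\le\Delta\le1$. Then
$$(\nu*|Z|)(I)\ll\Delta v,\qquad(\nu*Z)(I)=\kappa_f\Delta+O(\Delta v^{-11}).$$
\end{lemma}

\begin{proof}
By cutting $I$ into pieces we may assume that $\Delta\le6e^{-(1-\theta_1)v}$.

\emph{Step 1: a majorant.} Let $\omega$ be the measure $2w^{-2}(\lambda+dw)$ on $w>v_0$. Its mass is $O(1)$, and $|W|\le\frac12w^{-6}\omega$. We claim that
\begin{equation}\label{majorant}
(\nu*\exp\omega)(I)\ll\Delta v,
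\end{equation}
which gives the first assertion.

The discrete part $\omega_d$ of $\omega$ is attached to $\sum_{p>e^{v_0}}(2/\log p)p^{-s}$, whose coefficients do not exceed those of $\log\zeta$. Hence Dirichlet's divisor estimate gives
$$(\nu*\exp\omega_d)(I)\le\sum_{\log n\in I}\frac{d(n)}n\ll\Delta v+e^{-v/2}\ll\Delta v.$$
For the continuous part $\omega_c$, the measure $\exp\omega_c-\delta_0$ has a bounded density. Since $(\nu*\exp\omega_d)([0,v+1])\ll v$, the claim follows.

\emph{Step 2: reduction to a linear term.} Put $r(u):=\nu(I-u)-\Delta$. Then $r(u)\ll e^{u-v}$ for $0\le u\le v$, and
$$(\nu*Z)(I)-\kappa_f\Delta=\sum_{k\ge0}\frac1{k!}\int r(w_1+\dots+w_k)\,dW(w_1)\cdots dW(w_k).$$
Fix $0<c_1\le1/4$ with $1-\theta_1\le(1-c_1)(1-\theta_0)$. Let $w^*$ be the largest of the $w_i$, and let $u$ be the sum of the other $k-1$ variables. We split the integrals into three regions.

The region $u\le c_1v$, $w^*\le c_1v$, together with the term $k=0$, contributes $O(e^{-v/2})$. This is $\ll\Delta v^{-11}$ because $\theta_1>1/2$.

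In the region $u>c_1v$, two of the variables exceed $c_1v/k$. There
$$\prod_i\tfrac12w_i^{-6}\le2^{-k}\Big(\frac k{c_1v}\Big)^{12}\ll v^{-12}.$$
By \eqref{majorant} this region contributes $\ll v^{-12}\int|r|\,d(\exp\omega)\ll\Delta v^{-11}$.

In the region $u\le c_1v<w^*$ the largest variable is unique. Its contribution is therefore
$$\int_{[0,c_1v]}A(u)\,dZ(u),\qquad A(u):=\int_{w>c_1v}r(u+w)\,dW(w).$$
It remains to show that $A(u)\ll\Delta v^{-11}$ for $0\le u\le c_1v$.

\emph{Step 3: the linear term.} Let $J=(w,w+\Delta']$ with $\Delta'e^{(1-\theta)w}\ll1$. For $y\in J$ we have $f(y)e^{-y}=e^{-w}\big(f(w)+O(\Delta'e^{(1-\theta)w})\big)$, and so
\begin{equation}\label{WJ}
W(J)\ll e^{-w}\big|\mathcal E(e^w,e^{w+\Delta'}-e^w)\big|+\Delta'^2e^{(1-\theta)w}.
\end{equation}
Put $x=e^{v-u}$ and $H=x(e^\Delta-1)$. The choice of $c_1$ ensures that $x^{\theta_0}\le H\le x$. Let $U$ be as in Lemma \ref{l:primes} and put $w_0=\log(x/U)$. Then $w_0\ge3v/8$ and $1/U\ll\Delta x^{-\eta}$.

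For $w\le w_0$ we have $r(u+w)\ll1/U$, which is acceptable. With $J_k=(\log\frac xk,\log\frac xk+\Delta]$, the range $w>w_0$ contributes
$$\sum_{k\ge1}\frac1kW\big(J_k\cap(w_0,\infty)\big)-\Delta W\big((w_0,\infty)\big).$$
If $k\le U$, then $J_k\subset(w_0,\infty)$. By \eqref{WJ} and Lemma \ref{l:primes} these terms give
$$\ll\frac1x\sum_{k\le U}|\mathcal E(x/k,H/k)|+v\Delta^2e^{(1-\theta)v}\ll\Delta v^{-11}.$$
Among the other $k$, only those with $U<k<Ue^\Delta$ contribute. Their reciprocals add up to $O(\Delta)$, and for each of them the value of $W$ is at most $|W|((w_0,w_0+\Delta])\ll v(\Delta+e^{-w_0})$ in modulus. This is acceptable too.

Finally, cut $(w_0,\infty)$ into consecutive intervals $J=(w,w+\Delta']$ with $\Delta'=e^{-(1-\theta_1)w}$. By \eqref{WJ} and the term $k=1$ of Lemma \ref{l:primes} we have $W(J)\ll\Delta'w^{-12}$. Hence $W((w_0,\infty))\ll v^{-11}$.
\end{proof}

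\subsection{The oscillating term and the fixed point.}
The Rudin--Shapiro signs $z_r=\pm1$ satisfy $|\sum_{r\le n}z_re^{iry}|\le5\sqrt n$ for all $n$ and all real $y$ \cite{Ru}. Fix a smooth real function $\phi\not\equiv0$ with compact support in $(0,1)$. For $j\ge1$ let $\xi_j$ be the fractional part of $j\sqrt2$, and put
$$V_j=v_0+j,\qquad T_j=e^{(1-\theta)V_j},\qquad R_j=\lfloor T_j^{\xi_j}\rfloor,\qquad t_{j,r}=T_j\Big(1+\frac r{R_j}\Big).$$
Define
$$D(v):=\sum_{j\ge1}V_j^{-10}R_j^{-1/2}\phi(v-V_j)\sum_{r=1}^{R_j}z_r\cos(t_{j,r}v).$$
Partial summation gives $\sum_rz_rt_{j,r}^le^{it_{j,r}v}\ll T_j^lR_j^{1/2}$ for $l=0,1,-1$. These three bounds, the last combined with an integration by parts, yield
\begin{equation}\label{D}
D(v)\ll v^{-10},\qquad D'(v)\ll v^{-10}e^{(1-\theta)v},\qquad\int_0^ve^wD(w)\,dw\ll e^{\theta v}.
\end{equation}

Starting from $v_0$, let $v_{n+1}=v_n+e^{-(1-\theta)v_n}$ and $I_n=(v_n,v_{n+1}]$. Given $f\in K$, let $L$ be the continuous function that vanishes on $[0,v_0]$ and at every $v_n$, is linear on each half of each $I_n$, and satisfies
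$$\int_{I_n}L(v)\,dv=(\nu*Z)(I_n)-\kappa_f|I_n|.$$
By Lemma \ref{l:key}, $L(v)\ll v^{-11}$ and $L'(v)\ll v^{-11}e^{(1-\theta)v}$. Now set
$$q:=D-L,\qquad h:=q*\nu^{-1}*\exp(-W),\qquad\Phi(f):=\sum_{k\ge1}\frac{(-1)^{k-1}}k\,h^{*k}.$$

\begin{lemma}\label{l:fixed}
If $v_0$ is large enough, then $\Phi$ has a fixed point in $K$.
\end{lemma}

\begin{proof}
The function $q$ is continuous, vanishes on $[0,v_0]$ and satisfies the first two bounds in \eqref{D}. For $v\ge v_0$ consider
$$(q*\nu^{-1})(v)=\sum_n\frac{\mu(n)}n\,q(v-\log n).$$
The terms with $n\le e^{3v/4}$ contribute $O(v^{-9})$. Cover the remaining $n\le e^v$ by consecutive intervals $(y,y+y^{3/4}]$. On $[0,v/4]$ we have $q'\ll e^{v/8}\le y^{1/6}$. So on such an interval
$$n^{-1}q(v-\log n)=y^{-1}\big(q(v-\log y)+O(y^{-1/12})\big).$$
By \eqref{mobius} the interval contributes $O(y^{-1/4}v^{-10})$, and the numbers $y^{-1/4}$ add up to $O(v)$. Thus $(q*\nu^{-1})(v)\ll v^{-9}$.

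Let $\varrho(v)=(1+v)^{-8}$ for $v\ge0$. We have shown that $|q*\nu^{-1}|\ll\varrho/v_0$. Since $|W|([n,n+1])\ll\varrho(n)$, there is a constant $C$ with $\varrho*|W|\le C\varrho$ and $\varrho*\varrho\le C\varrho$. The first inequality gives $|h|\ll\varrho/v_0$. For large $v_0$ the second shows that the series for $\Phi(f)$ converges geometrically, uniformly in $f$, and that $|\Phi(f)|\ll\varrho/v_0$.

Next, $\Phi(f)=q*m$ with
$$m=\nu^{-1}*\exp(-W)*\sum_{k\ge1}\frac{(-1)^{k-1}}k\,h^{*(k-1)},\qquad\int e^{-(1-\theta)w}\,d|m|(w)\ll1.$$
Hence $\Phi(f)$ vanishes on $[0,v_0]$, and for $w<v$
$$|\Phi(f)(v)-\Phi(f)(w)|\ll v_0^{-10}e^{(1-\theta)v}(v-w).$$
So $\Phi(K)\subset K$ when $v_0$ is large.

Suppose that $f_i\to f$ in $K$. By dominated convergence the corresponding measures $W$ and $\exp(\pm W)$ converge in total variation. Therefore $L$, $h$ and $\Phi(f_i)$ converge locally uniformly, and in $K$ this implies uniform convergence. Thus $\Phi$ is continuous, and Schauder's fixed point theorem applies.
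\end{proof}

Fix $v_0$ and a fixed point $f$. Put $a_p:=f(\log p)\log p$, so that $|a_p|\le1$, and
$$F(s):=\zeta(s)\exp\Big(\sum_pa_pp^{-s}\Big)=\sum_nb_nn^{-s}.$$
The equation $f=\Phi(f)$ gives $\exp f=\delta_0+h$. Consequently
$$\nu*\exp(f\lambda)=\nu*Z*(\delta_0+h)=\nu*Z+q.$$
In other words,
\begin{equation}\label{decomp}
\sum_n\frac{b_n}n\,\delta_{\log n}=\kappa_f\,dv+D+E,\qquad E:=\nu*Z-\kappa_f\,dv-L.
\end{equation}
By construction $E(I_n)=0$ for all $n$. For every interval $I$ as in Lemma \ref{l:key},
\begin{equation}\label{E}
|E|(I)\ll\Delta v,\qquad E(I)\ll\Delta v^{-11}.
\end{equation}

Integrate $e^v$ against \eqref{decomp} over $[0,\log x]$. In the integral against $E$, a complete interval $I_n$ contributes
$$\int_{I_n}(e^v-e^{v_n})\,dE\ll e^{v_n}|I_n|^2v_n=v_ne^{\theta v_n}|I_n|.$$
The last, incomplete interval contributes $O(x^\theta\log x)$, and $[0,v_0]$ contributes $O(1)$. Together with \eqref{D} this gives
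\begin{equation}\label{Fsum}
\R_F(x):=\sum_{n\le x}b_n-\kappa_fx\ll x^\theta\log x\qquad(x\ge2).
\end{equation}
In particular, $F$ continues analytically to $\Re s>\theta$, apart from a simple pole at $1$.

\subsection{Counting the zeros.}

\begin{lemma}\label{l:zeros}
Let $\frac{1+\theta}2\le\al<1$, $\xi=\frac{2(1-\al)}{1-\theta}$ and $0<\ve<\xi/3$. For all large $T$, the function $F$ has $\gg T^{\xi-3\ve}$ zeros with $\beta\ge\al$ and $|\gamma|\le T$.
\end{lemma}

\begin{proof}
Since $\sqrt2$ is irrational, the indices $j$ with $\xi-3\ve\le\xi_j\le\xi-2\ve$ have bounded gaps. It is therefore enough to find $R_j/2$ such zeros up to height $3T_j$ for each large $j$ of this kind. We drop the index $j$ and put $N=e^V$. The numbers $t_1,\dots,t_R\in[T,2T]$ are at least $T^{2\ve}$ apart. Consider
$$S(t):=\sum_nb_nn^{-1-it}\phi(\log n-V).$$

We evaluate $S(t_r)$ by \eqref{decomp}. The Fourier transforms of $\phi$ and $\phi^2$ decay rapidly. So the part $\kappa_f\,dv+D$ contributes
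$$\tfrac12V^{-10}R^{-1/2}\Big(z_r\int\phi^2+o(1)\Big).$$
To treat $E$, let $m=\phi(\cdot-V)E$ and $\Delta=e^{-(1-\theta_1)(V-1)}$, and put $m_1(v)=\Delta^{-1}m((v,v+\Delta])$. The function $m_1$ is supported in $[V-1,V+1]$. By \eqref{E} it is $\ll V^{-11}+\Delta V\ll V^{-11}$. Moreover
$$\int m_1(v)e^{-itv}\,dv=\frac{e^{it\Delta}-1}{it\Delta}\int e^{-itv}\,dm(v),$$
and $T\Delta=o(1)$ because $\theta_1<\theta$. Lemma \ref{l:bessel}, applied to a translate of $m_1$, now gives
$$\sum_{r\le R}\Big|\int e^{-it_rv}\,dm(v)\Big|^2\ll V^{-22}.$$
Hence all but $O(R/V^2)$ of the indices $r$ satisfy
\begin{equation}\label{large}
|S(t_r)|\gg V^{-10}R^{-1/2}\ge V^{-10}N^{\al-1}T^\ve.
\end{equation}

Suppose that for one of these $r$ the function $F$ has no zero with $\beta\ge\al$ and $|\gamma-t_r|\le T^\ve$. Put $\al'=\al+\ve(1-\theta)/2$. We use Littlewood's argument \cite[\S14.2]{Ti}. By \eqref{Fsum} we have $F(s)\ll T$ in this zero-free region, while $\log F$ is bounded for $\Re s\ge3/2$. Apply the Borel--Carath\'eodory theorem and then the three circles theorem to $\log F$, on circles centred at $2+it$. This gives
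$$|F(\al'+it)|\le T^{o(1)}\qquad(|t-t_r|\le T^\ve/2).$$
With $\widetilde\phi(z)=\int\phi(v)e^{zv}dv$, Mellin inversion reads
$$S(t_r)=\frac1{2\pi i}\int_{(2)}F(s+it_r)N^{s-1}\widetilde\phi(s-1)\,ds.$$
Move the line to $\Re s=\al'$. The residue at $s=1-it_r$ and the range $|\Im s|>T^\ve/2$ are negligible, by the rapid decay of $\widetilde\phi$ and the polynomial growth of $F$. We obtain
$$S(t_r)\ll N^{\al'-1}T^{o(1)}=N^{\al-1}T^{\ve/2+o(1)},$$
contrary to \eqref{large}.

So at least $R/2$ of the disjoint intervals $[t_r-T^\ve,t_r+T^\ve]$ contain the ordinate of a zero with $\beta\ge\al$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}.}
Let $\chi_p$ be independent random variables, equal to $\operatorname{sgn}a_p$ with probability $|a_p|$ and to $0$ otherwise. Let $\G$ have exactly $1+\chi_p\in\{0,1,2\}$ primes of norm $p$. The variables $y_p=\chi_p-a_p$ are independent, have mean zero and satisfy $|y_p|\le1$. For $\Re s>1$ we have $\zG=FF_1F_2$, where
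$$F_1(s)=\prod_p(1+y_pp^{-s})=\sum_n\frac{y(n)}{n^s},\qquad\log F_2(s)=\sum_p\sum_{l\ge2}\frac{\chi_p+(-y_p)^l}{lp^{ls}}.$$
The Dirichlet series of $F_2$ converges absolutely for $\Re s>1/2$, and $F_2(1)>0$. By Kolmogorov's theorem, $\sum y_pp^{-s}$ almost surely converges for $\Re s>1/2$. In that event $F_1$ is analytic there and $F_1(1)>0$. The zeros found in Lemma \ref{l:zeros} are then zeros of $\zG$.

Fix $\theta<\theta'<1$. By \eqref{Fsum}, $\R_F(x)\ll x^{\theta'}$ for all $x>0$. Let $C(x)$ be the summatory function of the coefficients of $FF_1$. For $Q\ge x$,
$$C(x)-\kappa_fx\prod_{p\le Q}\Big(1+\frac{y_p}p\Big)=\sum_{n\mid\prod_{p\le Q}p}y(n)\R_F(x/n).$$
The expectation of $y(n_1)\cdots y(n_{2k})$ has modulus at most $1$, and it vanishes unless $n_1\cdots n_{2k}$ is squarefull. Letting $Q\to\infty$, Fatou's lemma gives
$$\mathbb E\,|C(x)-\kappa_fF_1(1)x|^{2k}\ll_kx^{2k\theta'}\sum_{n\text{ squarefull}}\frac{d(n)^{2k}}{n^{\theta'}}\ll_kx^{2k\theta'},$$
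since $\theta'>1/2$. Apply Markov's inequality and the Borel--Cantelli lemma at integer values of $x$. This shows that almost surely $C(x)-\kappa_fF_1(1)x\ll x^{\theta'+1/k}$.

Let $k\to\infty$ and $\theta'\to\theta$ along sequences, and convolve with the coefficients of $F_2$. Almost surely,
$$\N(x)=\kappa_fF_1(1)F_2(1)\,x+O_\ve(x^{\theta+\ve})\qquad\text{for every }\ve>0.$$
Fix an outcome with all these properties. The lower bound for $N(\al,T)$ is Lemma \ref{l:zeros}. For $\al>\frac{1+\theta}2$ the upper bound follows from Corollary \ref{cor}, applied with $\theta+\ve$ in place of $\theta$. For $\al=\frac{1+\theta}2$ it follows from Lemma \ref{l:basic}. \qed

\section{Questions for further work}\label{sec:further}

We have not proved \eqref{DH} for $\theta<1/4$ and $\al$ in the interval \eqref{gap}, apart from the cases covered by Corollary \ref{cor}(iii) and Remark \ref{r:LH}. The statement for all $\theta$ contains the density hypothesis for $\zeta$. Under Condition B and the Ramanujan condition, our proof reduces it to Montgomery's large values conjecture, which predicts $R\lesssim N^{2-2\si}$ in Lemma \ref{l:LV} for fixed $\si>1/2$.

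Nor have we shown that the exponent in \eqref{DH} is attained when $\theta\le1/2$. Our construction needs rational primes in all intervals of length $x^\theta$, and for $\theta<1/2$ this is not known to follow from the Riemann hypothesis. The random rounding would also have to be replaced, since it introduces an error of square root size.

\end{document}
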